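# A short proof of Xi's formulas for the K-groups of matrix subrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xi computed the higher $K$-groups of two families of matrix subrings using derived equivalences and Mayer–Vietoris sequences. We give a short proof that uses neither. The integral formulas follow from Quillen's resolution and additivity theorems, applied to one category of modules. The formulas with $p$ inverted then follow from a direct comparison of two general linear groups.

## 1. Introduction

Rings are unital, subrings share the identity, and modules are right modules. Ideals are two-sided unless stated otherwise. We write $\mathbf P(A)$ for the category of finitely generated projective $A$-modules, $K_*$ for any $K_q$ with $q\ge0$, and $G[1/s]$ for $G\otimes\mathbb Z[1/s]$.

### The theorems

Fix a ring $R$ and one of the following two sets of data.

**(S)** Ideals $I_{ij}$ of $R$ for $1\le i<j\le n$, such that
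$$I_{kj}\subseteq I_{ij}\ \ (k\le i),\qquad I_{ik}\subseteq I_{ij}\ \ (k\ge j),\qquad I_{ik}I_{kj}\subseteq I_{ij}\ \ (i<k<j).$$

**(T)** Subrings $R_2,\dots,R_n$ of $R$; left ideals $I_2\supseteq\dots\supseteq I_n$ of $R$, with $I_j$ a right ideal of $R_j$; and ideals $I_{ij}\supseteq I_j$ of $R$ for $2\le j<i\le n$, such that $I_{ik}I_{kj}\subseteq I_{ij}$ for $j<k<i$.

For an ideal $I$ of $R$, put
$$S(I)=\begin{pmatrix}R&I_{12}&\cdots&I_{1n}\\ I&R&\ddots&\vdots\\ \vdots&\ddots&\ddots&I_{n-1,n}\\ I&\cdots&I&R\end{pmatrix},\qquad
T(I)=\begin{pmatrix}R&I_2&I_3&\cdots&I_n\\ I&R_2&I_3&\cdots&I_n\\ I&I_{32}&R_3&\ddots&\vdots\\ \vdots&\vdots&\ddots&\ddots&I_n\\ I&I_{n2}&\cdots&I_{n,n-1}&R_n\end{pmatrix}.$$

**Theorem A** ([X, Theorem 1.2]).

1. *$S(R)$ is a ring, and $K_*(S(R))\cong K_*(R)\oplus\bigoplus_{j=2}^nK_*(R/I_{j-1,j})$.*
2. *$T(R)$ is a ring if and only if $I_kI_{kj}\subseteq I_j$ for $2\le j<k\le n$. Whenever it is a ring, $K_*(T(R))\cong K_*(R)\oplus\bigoplus_{j=2}^nK_*(R_j/I_j)$.*

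The condition in (2) is automatic if the $I_j$ are two-sided ideals of $R$. It is omitted in [X], but it can fail for one-sided ideals (see §4).

**Theorem B** (Xi's main theorem, [X, Theorem 1.1]). *Let $p\ge2$, $m$ and $s$ be positive integers with $p\mid s$, and suppose $p^mR=0$. Let $I$ be an ideal containing all the $I_{ij}$. In case (T), suppose also that the $I_j$ are ideals of $R$ contained in $I$. Then $S(I)$ and $T(I)$ are rings, and*
$$K_*(S(I))[1/s]\cong K_*(R)[1/s]\oplus\bigoplus_{j=2}^nK_*(R/I_{j-1,j})[1/s],$$
$$K_*(T(I))[1/s]\cong K_*(R)[1/s]\oplus\bigoplus_{j=2}^nK_*(R_j/I_j)[1/s].$$

### Previous proofs

Keating [K] and Guo–Kuku [GK] obtained formulas of this type for powers of an ideal that is projective on both sides. Xi [X] removed the projectivity hypothesis.

Xi's proof of Theorem A constructs $\mathcal D$-split sequences, computes the endomorphism rings of the associated tilting modules, and obtains derived equivalences with triangular rings. It then applies the derived invariance of $K$-theory [DS] and the Berrick–Keating theorem on triangular rings [BK]. He deduces Theorem B using [BK] again and the Mayer–Vietoris sequence for $K_*[1/p]$ of Weibel [W1] and Charney [C].

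The simplest later approach to Theorem A that I know is due to Chen and Xi [CX1, Theorems 1.1 and 1.2, Corollary 1.3], and is generalized in [CX2]. They prove that $K_*(A)\cong K_*(eAe)\oplus K_*(A/AeA)$ when $AeA$ is a homological ideal with a finite resolution by finitely generated projectives, and they apply this to matrix subrings. Their proof uses recollements of derived categories, the $K$-theory of complexes, and the Thomason–Waldhausen localization theorem.

### What is new

The contribution is the proof, which has two parts.

* **Theorem A.** We keep Chen and Xi's idea of splitting off an idempotent ideal. The ideals needed here are projective, and for these we prove the splitting directly with modules. No derived categories, tilting theory, Waldhausen categories or localization theorems occur. One rule for deleting a row and column then handles both families.
* **Theorem B.** We use neither excision nor the Berrick–Keating theorem. The affine-group trick from the work on excision [C, SW] applies directly to the two rings being compared. No relative $K$-groups or homotopy fibres occur.

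### Tools

Besides the Hochschild–Serre spectral sequence, we use four textbook facts. Theorem A needs only the first two.

* **Resolution** ([Q, §4], [W2, V.3.1]). Let $\mathcal E\supseteq\mathbf P(A)$ be a full, extension-closed category of $A$-modules, all finitely presented of projective dimension at most one. Then $K_*(A)\cong K_*(\mathcal E)$.
* **Additivity** ([Q, §3], [W2, V.1.2]). If $0\to F'\to F\to F''\to0$ is an exact sequence of exact functors between exact categories, then $F_*=F'_*+F''_*$ on $K$-groups.
* **Plus construction** ([W2, Chapter IV], [BoK, V.3]). The space $BGL(A)^+$ is a connected H-space with the homology of $GL(A)$, and its homotopy groups are $K_q(A)$ for $q\ge1$. A map of connected H-spaces that is an isomorphism on $H_*(-;\mathbb Z[1/p])$ is an isomorphism on $\pi_*[1/p]$.
* **Bass's retraction** ([W2, III.3.6]). The group $K_0(A)$ is a natural direct summand of $K_1(A[t,t^{-1}])$.

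## 2. Proof of Theorem A

The statement of the first lemma is a special case of [CX1, Theorem 1.1].

**Lemma 1.** *Let $e$ be an idempotent of a ring $A$, and suppose that $N=AeA$ lies in $\mathbf P(A)$. Then $K_*(A)\cong K_*(eAe)\oplus K_*(A/N)$.*

*Proof.* Put $D=A/N$. Let $\mathcal C$ be the category of direct summands of the modules $(eA)^r$. It is equivalent to $\mathbf P(eAe)$, since $\operatorname{End}_A(eA)=eAe$. The finitely generated module $N=AeA$ is a quotient of some $(eA)^r$ and is projective, so $N\in\mathcal C$. Consider the full category of $A$-modules
$$\mathcal E=\{M:\ MN\in\mathcal C,\ \ M/MN\in\mathbf P(D)\}.$$
It contains $A$ and $D$, hence also $\mathbf P(A)$ and $\mathbf P(D)$.

Every $M\in\mathcal E$ is finitely presented, has projective dimension at most one, and satisfies $\operatorname{Tor}_1^A(M,D)=0$. Indeed, these properties pass to direct summands and extensions, and they hold for $A$. They hold for $D$ because $N\in\mathbf P(A)$ and $\operatorname{Tor}_1^A(D,D)=N/N^2=0$.

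Now let $0\to M'\to M\to M''\to0$ be exact with $M',M''\in\mathcal E$. Since $\operatorname{Tor}^A_1(M'',D)=0$, the first of the sequences
$$0\to M'/M'N\to M/MN\to M''/M''N\to0,\qquad 0\to M'N\to MN\to M''N\to0$$
is exact, and hence so is the second. Both split, because their last terms are projective over $D$ and $A$ respectively. Thus $\mathcal E$ is closed under extensions, and the functor
$$F:\mathcal E\to\mathcal C\times\mathbf P(D),\qquad M\mapsto(MN,\,M/MN)$$
is exact. By resolution, $K_*(A)\cong K_*(\mathcal E)$.

The functor $G(X,Y)=X\oplus Y$ in the opposite direction satisfies $FG\cong\mathrm{id}$. Additivity, applied to $0\to MN\to M\to M/MN\to0$, gives $G_*F_*=\mathrm{id}$. Hence $K_*(\mathcal E)\cong K_*(eAe)\oplus K_*(D)$. ∎

Call a subring $A\subseteq M_n(R)$ *tiled* if it contains the diagonal matrix units $e_1,\dots,e_n$. Then $A=(A_{ij})$ for additive subgroups $A_{ij}\subseteq R$, which we call its tiles.

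**Lemma 2.** *Let $A$ be tiled. Suppose that two rows $a\ne b$ agree outside column $b$, that is, $A_{ak}=A_{bk}$ for all $k\neq b$. Let $A'$ be the ring obtained by deleting row $b$ and column $b$. Then*
$$K_*(A)\cong K_*(A')\oplus K_*(A_{bb}/A_{ab}).$$

*Proof.* Take $e=1-e_b$, so that $eAe\cong A'$. The ideal $N=AeA$ has the same tiles as $A$, except that
$$N_{bb}=\sum_{k\ne b}A_{bk}A_{kb}=\sum_{k\ne b}A_{ak}A_{kb}=A_{ab}.$$
The last equality holds because $1\in A_{aa}$. Thus $A/N\cong A_{bb}/A_{ab}$. Moreover, row $b$ of $N$ is a copy of row $a$ of $A$, so $N\cong eA\oplus e_aA$ as a right module. Apply Lemma 1. ∎

**Proof of Theorem A.** Closure under multiplication is a routine check, recorded in §4.

In $S(R)$, rows $n-1$ and $n$ agree outside column $n$. Deleting row and column $n$ therefore splits off $K_*(R/I_{n-1,n})$.

In $T(R)$, rows $1$ and $2$ agree outside column $2$. Deleting row and column $2$ therefore splits off $K_*(R_2/I_2)$.

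In each case the remaining ring has the same form and size $n-1$. Repeat until only $R$ is left. ∎

## 3. Proof of Theorem B

**Lemma 3.** *Suppose $p^mR=0$, and let $I$ be an ideal of $R$. Let $A\subseteq M_n(R)$ be a tiled ring whose elements are lower triangular modulo $I$. Let $B\subseteq A$ be the subring of elements that are diagonal modulo $I$. Then $K_*(B)[1/p]\to K_*(A)[1/p]$ is an isomorphism.*

**Proof of Theorem B.** Take $A=S(R)$ or $A=T(R)$. The latter is a ring because $I_kI_{kj}\subseteq I_k\subseteq I_j$ for $j<k$. The hypotheses imply that $A$ is lower triangular modulo $I$, and that the subring $B$ is $S(I)$ or $T(I)$ respectively. Combine Lemma 3 with Theorem A and tensor with $\mathbb Z[1/s]$. ∎

Lemma 3 is immediate from the two results Xi quotes at this point, namely [BK] and the Mayer–Vietoris sequence. Here is a direct proof.

**Proof of Lemma 3.** Homology has coefficients in $\mathbb Z[1/p]$ unless others are shown. We use the following fact twice.

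> $(*)$ Let $G=U\rtimes Q$, where $U$ has a finite normal series with abelian factors killed by $p^m$. Then $Q\to G$ and $G\to Q$ induce mutually inverse isomorphisms on homology, with coefficients in any $\mathbb Z[1/p]$-module with trivial action.

Indeed, each factor is a directed union of finite groups whose orders are invertible in $\mathbb Z[1/p]$, so its homology vanishes in positive degrees. Repeated use of the Hochschild–Serre spectral sequence gives $(*)$.

Put $J=A\cap M_n(I)$, an ideal of $A$ contained in $B$. Let
$$\Gamma_r=\ker\big(GL_r(A)\to GL_r(A/J)\big),\qquad\Gamma=\bigcup_r\Gamma_r .$$
Then $\Gamma$ is a normal subgroup of both $GL(A)$ and $GL(B)$.

*Step 1: $GL(A)$ acts trivially on $H_*(\Gamma)$.* This is the affine-group trick; compare [C, SW]. Given $g\in GL(A)$ and $z\in H_*(\Gamma)$, choose $r$ such that $g\in GL_r(A)$ and $z$ comes from $H_*(\Gamma_r)$. Put
$$P=\begin{pmatrix}\Gamma_r&M_r(J)\\0&1\end{pmatrix}\subseteq\Gamma_{2r},\qquad u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad v(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix}$$
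for $x\in M_r(A)$. The identity
$$u(x)\begin{pmatrix}\gamma&y\\0&1\end{pmatrix}u(x)^{-1}=\begin{pmatrix}\gamma&y+(1-\gamma)x\\0&1\end{pmatrix}$$
shows that conjugation by $u(x)$ preserves $P$ and does not change the projection $P\to\Gamma_r$. That projection is a homology isomorphism by $(*)$. So $u(x)$ acts trivially on $H_*(P)$, and therefore fixes $z$. The same argument with lower triangular blocks shows that $v(x)$ fixes $z$. Hence $z$ is fixed by
$$u(g)\,v(-g^{-1})\,u(g-1)\,v(1)\,u(-1)=\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}.$$
This matrix acts on $\Gamma_r$ exactly as $g$ does, so $g$ fixes $z$.

*Step 2: $H_*(GL(B))\to H_*(GL(A))$ is an isomorphism.* Put $G=GL(A)/\Gamma$ and $Q=GL(B)/\Gamma$, viewed as subgroups of $GL(A/J)$. We have $A/J=B/J\oplus L$, where $L$ is the ideal of strictly lower triangular elements and $L^n=0$. Hence
$$GL(A/J)=U\rtimes GL(B/J),\qquad U=\bigcup_r\big(1+M_r(L)\big).$$
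Each element of $U$ lifts to a matrix $1+x$ in which the entries of $x$ are strictly lower triangular elements of $A$. This lift is invertible because $x^n=0$, so $U\subseteq G$. Also $G\cap GL(B/J)=Q$, because $B$ is the full preimage of $B/J$ in $A$. Therefore $G=U\rtimes Q$.

The powers of $L$ give a normal series of $U$ as in $(*)$. By Step 1 and $(*)$, the maps
$$H_i(Q;H_j(\Gamma))\longrightarrow H_i(G;H_j(\Gamma))$$
are isomorphisms. These are the $E^2$-terms of the Hochschild–Serre spectral sequences for $GL(B)$ and $GL(A)$, so the claim follows.

*Step 3.* By Step 2 and the plus construction, the lemma holds for $K_q$ with $q\ge1$. The rings $B[t,t^{-1}]\subseteq A[t,t^{-1}]$ satisfy the same hypotheses over $R[t,t^{-1}]$. By Bass's retraction, the case $q=1$ for these rings gives the case $q=0$ for $B\subseteq A$. ∎

## 4. Closure under multiplication

It remains to check $A_{ik}A_{kj}\subseteq A_{ij}$ for the two arrays in Theorem A.

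**The array $S(R)$.** Only $i<j$ needs checking. If $k\le i$, the product lies in $I_{kj}\subseteq I_{ij}$. If $k\ge j$, it lies in $I_{ik}\subseteq I_{ij}$. If $i<k<j$, the inclusion is a hypothesis.

**The array $T(R)$.** Only $j\ge2$ needs checking. Every tile in column $j$ contains $I_j$ and is a right $R_j$-module. This settles $k=j$. It also settles $k<j$, where the product lies in $RI_j=I_j$.

Let $k>j$. For $i>k$ the inclusion is a hypothesis, and for $i=k$ it holds because $I_{kj}$ is an ideal. For $i<k$ the product is $I_kI_{kj}$. So the condition $I_kI_{kj}\subseteq I_j$ is sufficient, and the case $i=1$ shows that it is necessary.

**The condition can fail.** Take $n=3$ and $R=M_2(\mathbb Q)$. Let $R_2=R_3$ be the lower triangular matrices, let $I_2=I_3$ be the matrices with zero second column, and let $I_{32}=R$. These data satisfy (T), but $I_3I_{32}=R\not\subseteq I_2$, so $T(R)$ is not a ring. Theorem A(2) thus gives Xi's formula in every case where it makes sense. Theorem B is not affected.
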